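\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Higher Chow cycles on the generic abelian fourfold]
{Indecomposable Higher Chow Cycles\\ on the generic abelian fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
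We prove that the indecomposable part of $K_1$ of a very general abelian
fourfold has infinite rank, even modulo algebraic equivalence, by
exhibiting the Ceresa cycle of genus $4$ as the boundary of a higher Chow
cycle. We prove the same for $K_2$ of a very general abelian threefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $F$ of
characteristic $0$, and let $\CH^p(A,m)$ be Bloch's higher Chow group,
always taken with rational coefficients. An element of $\CH^p(A,1)$ is
represented by a sum $\sum (Z_i,f_i)$, where $Z_i$ is a subvariety of
codimension $p-1$, $f_i$ is a rational function on $Z_i$, and
$\sum \dv f_i=0$.

There are two obvious subspaces of $\CH^p(A,m)$. The \emph{decomposable}
classes form the image of $\CH^{p-1}(A,m-1)\otimes F^*$. The
\emph{algebraically trivial} classes are spanned by the differences
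$\Xi|_{s_1\times A}-\Xi|_{s_0\times A}$, where $s_0,s_1$ are points of a
smooth connected projective curve $C$ and $\Xi\in \CH^p(C\times A,m)$. We
put
$$
G^p(A,m):=\CH^p(A,m)/(\text{decomposable}+\text{algebraically trivial}).
$$
This is a quotient of the usual group of indecomposable classes.

The question is whether a very general polarized abelian variety carries
indecomposable classes with $m=1$. In dimensions $2$ and $3$ it does, by
work of Collino \cite{Co} and of Collino and Fakhruddin \cite{CF} on
Jacobians. As far as we know, no such class has been found in higher
dimension, where the general abelian variety is no longer a Jacobian. Our
main result answers the question in dimension $4$.

\begin{theorem}\label{main}
Let $A$ be a very general complex abelian fourfold with a polarization of
any given type. Then $G^3(A,1)$ and $G^4(A,1)$ are infinite-dimensional.
More precisely, for $p=3,4$ the kernel of the regulator
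$\CH^p(A,1)\to H^{2p-1}_{\mathcal D}(A,\QQ(p))$ has infinite-dimensional
image in $G^p(A,1)$.
\end{theorem}

The classes are detected by their boundaries along the Jacobian locus. Let
$\cX_W\to W$ be a principally polarized abelian scheme of relative
dimension $g$ over a smooth complex variety, and let $E\subset W$ be a
prime divisor. Let $R$ be the local ring of $W$ along $E$, with fraction
field $L$ and residue field $\kappa$. The localization sequence gives a map
$$
\partial:\CH^g(\cX_L,1)\to \CH^{g-1}(\cX_\kappa).
$$
By a finite extension of $R$ we mean a discrete valuation ring that
dominates $R$ and whose fraction field is finite over $L$.

\begin{theorem}\label{ceresa}
Suppose that $W$ dominates ${\mathcal A}_g$ and that $E$ dominates the
Jacobian locus. After a finite extension of $R$ write $\cX_\kappa=JY$, and
let $[Y]$ be the class of an Abel--Jacobi image of the curve $Y$.
\begin{enumerate}
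\item[(i)] If $g=4$, then after a further finite extension both $[Y]$ and
the Ceresa cycle $[Y]-[-1]^*[Y]$ lie in the image of $\partial$.
\item[(ii)] If $g\geq 5$, then neither lies in the image of $\partial$ over
any finite extension.
\end{enumerate}
\end{theorem}

With one more function on the curves involved we obtain a result for $K_2$.

\begin{theorem}\label{Ktwo}
Let $A$ be a very general complex abelian threefold with a polarization of
any given type. For $p=3,4$ the kernel of the regulator
$\CH^p(A,2)\to H^{2p-2}_{\mathcal D}(A,\QQ(p))$ has infinite-dimensional
image in $G^p(A,2)$.
\end{theorem}

\begin{remark}
We do not decide whether very general abelian varieties of dimension
$g\geq 5$ have indecomposable classes with $m=1$. Theorem \ref{ceresa}(ii)
shows that the argument used here stops at $g=4$.
\end{remark}

The cycles of Theorem \ref{main} are easy to describe. A general
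principally polarized abelian fourfold contains, up to translation, a
two-dimensional family of Abel--Prym curves. A curve in this family
together with two of its points depends on four parameters, so one can ask
that the difference of the points be torsion. Multiplication by an integer
then creates two double points, and the curve acquires a function whose
divisor pushes forward to zero. Over the Jacobian locus the curve breaks
into two copies of a curve of genus $4$, along which the function has
different orders.

Functions with torsion divisors on curves were used in this way by Collino
\cite{Co}, and the relation between four points that appears in Section
\ref{wirt} is that of the $4$-configurations of \cite{CF}. Collino's cycles
are degenerations of the Ceresa cycle, cf.\ \cite{IM}. Ours may likewise be
thought of as degenerations of the Abel--Prym curves with which Fakhruddin
\cite{Fa} studied the Griffiths groups of the generic abelian fivefold.
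Detecting higher Chow cycles by their boundaries goes back at least to
Mildenhall \cite{Mi}. The use of isogenies to obtain infinite rank is due
to Nori \cite{No1}, as is the use of Kostant's theorem to prove vanishing
results \cite{No2}, cf.\ also \cite{Fa,KK}.

\section{The Local Systems and the Cycle Classes}\label{classes}

Let $S$ be the connected fine moduli space of principally polarized complex
abelian varieties of dimension $g$ with a symplectic level $3$ structure.
Let $\pi:\cX\to S$ be the universal family and put
$\HH=(R^1\pi_*\QQ)^\vee$. The polarization gives a section $\omega$ of
$\wedge^2\HH$. For $2\leq k\leq g$ we put
$$
\VV_k=\wedge^k\HH/(\omega\wedge \wedge^{k-2}\HH).
$$
This is the local system with highest weight $(1,\ldots,1,0,\ldots,0)$,
where $1$ occurs $k$ times. It is a variation of Hodge structure of weight
$-k$, and its Hodge filtration jumps in the degrees $-k,\ldots,0$. It is a
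quotient of $R^{2g-k}\pi_*\QQ(g)=\wedge^k\HH$.

Let $U$ be a smooth variety over $S$. The eigenspaces of $[n]^*$ give a
decomposition $H^i(\cX_U)=\oplus_b H^{i-b}(U,R^b\pi_*\QQ)$, with eigenvalue
$n^b$ on the summand of index $b$. Composing the cycle class map with the
projection for $b=2g-k$ we get
$$
c_m:\CH^{g-1+m}(\cX_U,m)\to H^{k+m-2}(U,\VV_k)(m-1).
$$
The source consists of families of curves equipped with elements of $K_m$.
We use the following standard properties of the cycle class map and of
localization, see \cite{Bl1,Bl2,Ja}.
\begin{enumerate}
\item[(a)] The map $c_m$ commutes with base change and satisfies
$c_m\circ[n]^*=n^{2g-k}c_m$. For a unit $f$ on $U$, with class
$[f]\in H^1(U,\QQ(1))$, we have $c_m(\xi\cdot f)=c_{m-1}(\xi)\cup[f]$.
\item[(b)] The image of $c_m$ lies in the step $F^{m-1}H^{k+m-2}(U,\VV_k)$
of the Hodge filtration.
\item[(c)] If $U=W-E$, with $W$ a smooth variety over $S$ and $E$ a smooth
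divisor, then ${\rm Res}_E\,c_m(\xi)=\pm c_{m-1}(\partial\xi)$.
\end{enumerate}
Passing to the limit over open subsets, we use the same notation over
function fields.

Note that pull-back on $H^1(\,\cdot\,,\VV_k)$ under a dominant map of
smooth varieties is injective, since the image on fundamental groups has
finite index.

\begin{lemma}\label{johnson}
Let $k=3$. Suppose that $\cX_U$ is the Jacobian of a family of smooth
curves $Y$ with a section, and that $U$ dominates ${\mathcal M}_g$. Then
$c_0([Y])\neq 0$ for every Abel--Jacobi embedding of the family.
\end{lemma}

\begin{proof}
Restrict $c_0([Y])\in H^1(U,\VV_3)$ to the subgroup of $\pi_1(U)$ that acts
trivially on $H=H_1(Y,\QQ)$. The result is a homomorphism. It sends a loop
to the image in $\wedge^3H/(\omega\wedge H)$ of the class in
$H_3(JY,\QQ)=\wedge^3H$ of the $3$-manifold lying over the loop. A
translation of the embedding changes this class only by an element of
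$\omega\wedge H$. So the homomorphism is the pull-back of the Johnson
homomorphism of the Torelli group, whose image spans
$\wedge^3H/(\omega\wedge H)$, see \cite{Jo,Ha}. It is non-zero because the
image of $\pi_1(U)$ in the mapping class group has finite index.
\end{proof}

All our cycles will come from the following construction. Here $R,L,\kappa$
are as in the introduction, and $\partial_Z$ denotes the order along $Z$ if
$m=1$ and the tame symbol if $m=2$.

\begin{lemma}\label{recipe}
Let $\cC$ be a semistable curve over $R$ with smooth generic fibre, and let
$\psi:\cC_L\to\cX_L$ be a non-constant morphism. Let $m\in\{1,2\}$ and let
$s\in K_m(L(\cC_L))\otimes\QQ$ satisfy
$\psi_*\sum_z(z,\partial_zs)=0$, where $z$ runs over the closed points of
$\cC_L$. Then $\psi_*s$ defines a class $\xi\in\CH^{g-1+m}(\cX_L,m)$, and
$$
\partial\xi=\pm\sum_Z\psi_*(Z,\partial_Zs),
$$
where $Z$ runs over the components of the special fibre of $\cC$.
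\end{lemma}

\begin{proof}
The norm of $s$ to the function field of $\psi(\cC_L)$ has trivial
boundary. By localization it extends over this curve, and $\xi$ is the
direct image of the extension. The boundary of the extension is a class on
the special fibre of the closure of $\psi(\cC_L)$. It is determined by its
restriction to the generic points of that fibre, since
$\CH^{m-2}(\,\cdot\,,m-1)$ of a field vanishes for $m=1,2$.

To compute this restriction, resolve the singularities of $\cC$, which are
of type $A$, and blow up points until $\psi$ extends. Boundary maps commute
with proper direct image. The exceptional curves are rational, so $\psi$
contracts them and they contribute nothing.
\end{proof}

\section{The Kostant Representatives}\label{kostant}

For a variation of Hodge structure of geometric origin on $U$ the
cohomology carries a mixed Hodge structure, compatible with Leray spectral
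sequences \cite{Sa}. Its Hodge filtration is computed by the logarithmic de
Rham complex. Hence $F^pH^j$ is contained in the image of the $j$th
hypercohomology group on $U$ of the step $F^p{\rm DR}$ of the de Rham
complex.

\begin{proposition}\label{vanishing}
Let $U\to S$ be a smooth morphism. Let $\WW$ be a variation of Hodge
structure of geometric origin on $U$ with $F^{r+1}=0$. Then
$$
F^{\,j-k+r+1}H^j(U,\VV_k\otimes\WW)=0\qquad\text{for } j\leq g-k.
$$
\end{proposition}

\begin{proof}
Let $V=\oplus_{a=-k}^0V^a$ be the graded fibre of $\VV_k$ at a point of
$S$. The tangent space of $S$ at this point is the abelian nilradical
$\mathfrak n$ of a Siegel parabolic subalgebra. It acts on $V$, lowering
$a$ by one, and the fibre of ${\rm gr}_F{\rm DR}(\VV_k)$ is the complex
$\wedge^\bullet{\mathfrak n}^\vee\otimes V$ that computes
$H^\bullet({\mathfrak n},V)$.

Choose positive roots that include the roots of $\mathfrak n$, and let
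$\lambda$ be the highest weight of $V$. A weight $(\mu_1,\ldots,\mu_g)$ of
$V$ occurs in $V^a$ for $a=-(k+\sum\mu_i)/2$. By Kostant's theorem
\cite[Thm.\ 5.14]{Ko} the space $H^i({\mathfrak n},V)$ is a sum of
irreducible modules for the Levi factor, one for each Kostant
representative $w$ of length $i$. The module attached to $w$ is generated
by a cocycle with values in the weight space of weight $w\lambda$.

For the symplectic group a Kostant representative is determined by the set
$I\subset\{1,\ldots,g\}$ of coordinates whose sign it changes, and its
length is $\sum_{\nu\in I}(g+1-\nu)$, cf.\ \cite[Ch.\ VI]{FC},
\cite[\S 3]{vdG}. If the length is at most $g-k$, then $I$ does not meet
$\{1,\ldots,k\}$. The coordinates of $w\lambda$ then add up to $k$, so
$w\lambda$ occurs in $V^{-k}$. We conclude that
\begin{equation}\label{exact}
{\rm gr}_F^p{\rm DR}(\VV_k)\text{ is exact in degree $i$ if $i\leq g-k$
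and $p-i>-k$.}
\end{equation}
This also holds on $U$. Indeed, the fibre of the graded complex on $U$ is
the tensor product of the complex above with the exterior algebra of the
relative cotangent space, the latter with zero differential.

The complex ${\rm gr}^p_F{\rm DR}(\VV_k\otimes\WW)$ has a finite filtration
with quotients
${\rm gr}_F^{p-b}{\rm DR}(\VV_k)\otimes{\rm gr}_F^b\WW$, where $b\leq r$.
For $p\geq j-k+r+1$ these are exact in degrees $\leq j$ by \eqref{exact}.
So $F^{j-k+r+1}{\rm DR}(\VV_k\otimes\WW)$ is exact in degrees $\leq j$, and
its $j$th hypercohomology vanishes.
\end{proof}

Together with (b) this gives the following. For $k=3$ and $m=0$ it is a
form of Nori's vanishing theorem.

\begin{corollary}\label{nori}
If $U\to S$ is smooth and $k+m-2\leq g-k$, then $c_m=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{ceresa}(ii)]
Take $k=3$ and $m=1$. A finite extension of $R$ is again the local ring of
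a divisor on a smooth variety. We may thus assume that $W$ maps to $S$ and,
after shrinking $W$, that $E$ is smooth and $W-E$ is smooth over $S$. For
$g\geq5$ the corollary gives $c_1=0$, hence $c_0\circ\partial=0$ by (c).
But $c_0([Y])\neq0$ by Lemma \ref{johnson}, and by (a) the class of the
Ceresa cycle is $2c_0([Y])$.
\end{proof}

From now on we are in one of the two cases
$$
(g,k,m)=(4,3,1)\qquad\text{or}\qquad (g,k,m)=(3,2,2).
$$
In both of them $g-1+m=4$, $k+m-2=2$ and $g-k=1$. Let $\bar K$ be an
algebraic closure of $K=\CC(S)$ and put $A=\cX_{\bar K}$. Taking the limit
over the \'etale neighbourhoods $U$ of the point ${\rm Spec}\,\bar K\to S$
we obtain
$$
c_m:\CH^4(A,m)\to{\mathcal H}:=\varinjlim H^2(U,\VV_k)(m-1).
$$

\begin{proposition}\label{factors}
This map factors through $G^4(A,m)$.
\end{proposition}

\begin{proof}
Corollary \ref{nori} gives $c_{m-1}=0$. So by (a) the map $c_m$ vanishes on
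decomposable classes.

The data $(C,s_0,s_1,\Xi)$ of an algebraically trivial class spread out to
a smooth projective curve $\varphi:\cC\to U$ with two sections and a class
$\Xi\in\CH^4(\cX_\cC,m)$. We have $c_m(\Xi)\in F^{3-k}H^2(\cC,\VV_k)$.
Proposition \ref{vanishing} with $r=1$ shows that $F^{3-k}$ vanishes on
both $H^0(U,\VV_k\otimes R^2\varphi_*\QQ)$ and
$H^1(U,\VV_k\otimes R^1\varphi_*\QQ)$. By the Leray spectral sequence
$c_m(\Xi)$ is then pulled back from $U$, and so
$s_1^*c_m(\Xi)=s_0^*c_m(\Xi)$.
\end{proof}

\section{Torsion Loci}\label{torsion}

We need a dimension count several times. Let $G\to S$ be $\cX$ or
$\cX\times\Gm$, and let $d$ be its relative dimension. Let $B$ be an
irreducible variety with a prime divisor $B_0$ that is locally the zero set
of one function, and let $\Phi:B\to G$ be a morphism. A \emph{torsion
component} of $B_0$ is an irreducible component of $B_0\cap\Phi^{-1}(G[N])$,
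for some $N$, that has codimension $d$ in $B_0$.

\begin{lemma}\label{count}
{\rm (i)} A torsion component $\Sigma_0$ is a divisor in an irreducible
component $\Sigma$ of $\Phi^{-1}(G[N])$ with $\Sigma\not\subset B_0$.

{\rm (ii)} Let $J\subset S$ be a closed irreducible subvariety such that
$\Phi$ induces a dominant generically finite map $B_0\to G_J$. Then the
torsion components that dominate $J$ are Zariski dense in $B_0$.

{\rm (iii)} Suppose in addition that $J$ is a divisor whose inverse image
in $B$ is the set $B_0$. If $\Sigma_0$ dominates $J$, then $\Sigma\to S$ is
dominant and generically finite.
\end{lemma}

\begin{proof}
(i) The subscheme $G[N]$ is \'etale over $S$, so it is locally given by $d$
equations. A component $\Sigma$ of $\Phi^{-1}(G[N])$ containing $\Sigma_0$
therefore has dimension at least $\dim B-d=\dim\Sigma_0+1$. As $\Sigma_0$
is a component of $\Sigma\cap B_0$, equality holds and
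$\Sigma\not\subset B_0$.

(ii) The map $B_0\to G_J$ is finite \'etale over a dense open subset of
$G_J$. The components of the schemes $G_J[N]$ dominate $J$, and their union
is dense in $G_J$.

(iii) The closure of the image of $\Sigma$ is irreducible, contains the
divisor $J$ and is not contained in it. So it is $S$. Moreover
$\dim\Sigma=\dim J+1$.
\end{proof}

\section{Wirtinger Covers}\label{wirt}

Let $Y$ be a smooth curve of genus $g$ with two distinct points $p,q$. Take
two copies $Y',Y''$ of $Y$ and identify $p'$ with $q''$ and $q'$ with
$p''$. The resulting curve is an \'etale double cover of the nodal curve
$Y/(p\sim q)$, with an involution $\iota$ that exchanges the two copies. It
is called a Wirtinger cover.

Over a suitable irreducible \'etale neighbourhood $T$ of $Y/(p\sim q)$ in
$\overline{\mathcal M}_{g+1}$ the cover extends to an \'etale double cover
$\tilde\cC\to\cC$ of the universal curve. The variety $T$ is smooth of
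dimension $3g$. We may assume that the singular fibres lie over a smooth
prime divisor $\Delta=\{t=0\}$, that they are all Wirtinger covers, and
that
$$
\dv t=\cY'+\cY''
$$
on the smooth variety $\tilde\cC$. Here $\cY'$ and $\cY''$ are the two
families of components, and we identify $Y$ with $Y'$.

We use the following facts from \cite[\S\S 5--6]{Be}, cf.\ also \cite{DS}.
The Prym varieties $(1-\iota)\Pic^0$ of the fibres form a principally
polarized abelian scheme $\mathcal P\to T$ of relative dimension $g$. It is
closed in the separated group scheme $\Pic^0(\tilde\cC/T)$ of line bundles
of degree zero on every component. Over $\Delta$, restriction of line
bundles to $Y'$ identifies the Prym variety with the polarized Jacobian
$JY$. Finally, for $g\leq5$ the map $T\to{\mathcal A}_g$ is dominant. After
an \'etale base change we choose a level structure, so that $T$ maps to $S$
and $\mathcal P=\cX_T$.

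Put
$$
B=(\tilde\cC-\cY'')\times_T(\tilde\cC-\cY''),
$$
and let $B_0$ be its part over $\Delta$. Then $B$ is smooth and irreducible
of dimension $3g+2$, and $B_0$ is a prime divisor. The curve $\tilde\cC_B$
has two tautological sections $x,y$. Consider on it the line bundle
\begin{equation}\label{bundle}
\cL=O(x+y-\iota x-\iota y+\cY').
\end{equation}
On a singular fibre $O(\cY')$ has degrees $(-2,2)$ on $(Y',Y'')$, and its
restriction to $Y'$ is $O(-p-q)$. Hence $\cL$ has degree zero on every
component of every fibre. On a smooth fibre its class is
$(1-\iota)(x-\iota y)$, which lies in the Prym variety. Since $\mathcal P$
is closed, $\cL$ defines a morphism $\Phi:B\to\cX$. On $B_0$ it is given by
\begin{equation}\label{onBzero}
\Phi(Y,p,q,x,y)=x+y-p-q\in JY .
\end{equation}

\begin{lemma}\label{dominant}
For $g\leq4$ the image $\Phi(B_0)$ is dense in the part of $\cX$ lying over
the closure of the image of $\Delta$.
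\end{lemma}

\begin{proof}
At the generic point of $B_0$ the four points $p,q,x,y$ are general on $Y$.
Up to signs, the codifferential of the map $Y^4\to JY$ in \eqref{onBzero}
is the evaluation of holomorphic $1$-forms at these points. It is injective
because $g\leq4$.
\end{proof}

\section{A Calculation at the Jacobian Locus}\label{calc}

Let $g=4$. The closure $J$ of the image of $\Delta$ in $S$ is a component
of the Jacobian locus. It has dimension $9$ and so is a divisor. As
$T\to S$ is dominant, $\Delta$ is an irreducible component of the inverse
image of $J$, and we remove the other components from $T$.

Both $B_0$ and $\cX_J$ have dimension $13$. By Lemmas \ref{dominant} and
\ref{count} there are an integer $N\geq1$ and a subvariety
$\Sigma\subset B$ with the following properties: $N\Phi=0$ on $\Sigma$, the
map $\Sigma\to S$ is dominant and generically finite, and $\Sigma$ meets
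$B_0$ in a divisor with a component $\Sigma_0$ that dominates $J$.

Let $R_0$ be the local ring of the normalization of $\Sigma$ along a
divisor over $\Sigma_0$. Its fraction field $L_0$ is finite over $K$, and
$R_0$ dominates the local ring of $S$ along $J$. The curve
$\tilde\cC_{R_0}$ has smooth generic fibre and special fibre $Y'\cup Y''$.

\begin{proposition}\label{boundary}
There is a class $\xi\in\CH^4(\cX_{L_0},1)$ with $\partial\xi=[Y]$, where
$Y$ is embedded in $JY$ by $z\mapsto z-x$.
\end{proposition}

\begin{proof}
Let $e>0$ be the valuation of $t$ in $R_0$. On the normal surface
$\tilde\cC_{R_0}$ the Cartier divisor $\cY'$ pulls back to the cycle $eY'$.
The line bundle $\cL^N$ is trivial there. So there is a rational function
$h$ with
\begin{equation}\label{divh}
\dv h=N(x-\iota y)+N(y-\iota x)+Ne\,Y'.
\end{equation}

On the generic fibre consider the Abel--Prym map
$$
\alpha(z)=(1-\iota)(z-x),
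$$
and put $\psi=[N]\circ\alpha$. We have
$$
\alpha(x)-\alpha(\iota y)=\alpha(y)-\alpha(\iota x)=\cL .
$$
Therefore $\psi(x)=\psi(\iota y)$ and $\psi(y)=\psi(\iota x)$, and the
horizontal part of \eqref{divh} has direct image zero under $\psi$.

If $z$ specializes to a smooth point of the special fibre lying on $Y'$,
then $(1-\iota)(z-x)$ has degree zero on both components, and its
restriction to $Y'$ is $z-x$. So $\alpha$ extends to the generic point of
$Y'$ and induces there the Abel--Jacobi map with base point $x$. In
particular $\psi$ is not constant. Lemma \ref{recipe}, applied to $s=h$,
gives a class $\xi_0$ with
$$
\partial\xi_0=\pm Ne\,[N]_*[Y].
$$
On rational Chow groups $[N]^*$ is invertible \cite{DM} and
$[N]_*[N]^*=N^8$, so also $[N]^*[N]_*=N^8$. As $\partial$ commutes with
$[N]^*$, the class $\xi=\pm[N]^*\xi_0/(eN^9)$ has the required boundary.
\end{proof}

By (c) and Lemma \ref{johnson} we obtain:

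\begin{corollary}\label{residue}
The class $c_1(\xi)$ has a non-zero residue along a divisor over $J$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{ceresa}(i)]
The components of the Jacobian locus in $S$ are permuted transitively by
change of level structure. After a finite extension of $R$ we may therefore
assume that $W$ maps to $S$ and that $E$ dominates $J$. Then $K\subset L$,
and $R$ and $R_0$ induce the same valuation ring on $K$.

Extend the valuation of $R$ to an algebraic closure $\bar L$. All
extensions of a valuation of $K$ to an algebraic closure of $K$ are
conjugate. So there is a $K$-embedding $L_0\to\bar L$ for which the induced
valuation ring of $L_0$ is $R_0$. Thus a finite extension of $R$ dominates
$R_0$. Over it the pull-back of $\xi$ has as its boundary a positive
multiple of the class of an Abel--Jacobi curve.

By Torelli's theorem, after a finite extension this curve agrees with the
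given one up to $[-1]$ and a translation. The translation lifts to a
section of $\cX$ after another finite extension. Both operations then
preserve the image of $\partial$, which proves the statement for $[Y]$ and
for the Ceresa cycle.
\end{proof}

\section{The Hecke Translates}\label{hecke}

In this section $(g,k,m)$ is either of our two triples. We say that a class
in $\mathcal H$ is \emph{ramified} along a prime divisor $D\subset S$ if,
over a finite extension of $K$ where it is defined, it has a non-zero
residue at some valuation lying over $D$. This does not depend on the
extension, since under a further one the residue is pulled back and
multiplied by the ramification index. The classes that are unramified along
$D$ form a subspace.

Every class is defined on a finite \'etale cover of a dense open subset of
$S$. So it is ramified along only finitely many divisors.

\begin{proposition}\label{infinite}
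If the image of $c_m:\CH^4(A,m)\to\mathcal H$ contains a class that is
ramified along some prime divisor $J$, then this image is
infinite-dimensional.
\end{proposition}

\begin{proof}
Write $S=\Gamma\backslash{\mathfrak H}_g$ with ${\mathfrak H}_g$ the Siegel
upper half space. For $\gamma\in{\rm Sp}(2g,\QQ)$ the variety
$S_\gamma=(\Gamma\cap\gamma^{-1}\Gamma\gamma)\backslash{\mathfrak H}_g$ has
two finite \'etale maps $p_1,p_2$ to $S$, induced by $\tau\mapsto\tau$ and
$\tau\mapsto\gamma\tau$. It carries an isogeny $u:p_1^*\cX\to p_2^*\cX$
that respects the polarizations up to a scalar. Hence $u$ induces an
isomorphism $p_2^*\VV_k\cong p_1^*\VV_k$.

Let $\xi$ be a cycle whose class has a non-zero residue along a divisor $E$
over $J$ in a normal finite cover $W\to S$. Let $D'$ be a component of
$p_2^{-1}(J)$. Choose a component of $W\times_{S,p_2}S_\gamma$ that
contains a divisor lying over both $E$ and $D'$. It is \'etale over $W$, so
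the pull-back of $c_m(\xi)$ has a non-zero residue along that divisor. Now
view this component as a cover of $S$ by means of $p_1$, and embed its
function field in $\bar K$ accordingly. Then $u^*\xi$ is an element of
$\CH^4(A,m)$ whose class is ramified along $p_1(D')$.

Infinitely many divisors $p_1(D')$ occur as $\gamma$ and $D'$ vary.
Otherwise the inverse image of their union would be a non-empty proper
closed subset of ${\mathfrak H}_g$, invariant under ${\rm Sp}(2g,\QQ)$.
This is impossible, since that group is dense in
${\rm Sp}(2g,{\mathbb R})$, which acts transitively. On the other hand, the
classes in a finite-dimensional subspace of $\mathcal H$ are unramified
outside a fixed finite set of divisors.
\end{proof}

\begin{proposition}\label{conclusion}
Suppose that the image of $c_m$ is infinite-dimensional. Let $A'$ be a very
general complex abelian variety of dimension $g$ with a polarization of any
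given type. Then for $p=3,4$ the kernel of the regulator on $\CH^p(A',m)$
has infinite-dimensional image in $G^p(A',m)$.
\end{proposition}

\begin{proof}
By \cite{DM} the Chow motive of $A$ is a direct sum of motives $h^i(A)$ on
which $[n]^*$ acts as $n^i$. Let $M^p(A)\subset\CH^p(A,m)$ be the summand
with $i=2p-m-2$. For $p=4$ this is $i=g+1=2g-k$, and for $p=3$ it is
$i=g-1$.

By (a) the map $c_m$ vanishes on the summands other than $M^4(A)$. So by
Proposition \ref{factors} the image of $M^4(A)$ in $G^4(A,m)$ is
infinite-dimensional. By \cite{Ku} multiplication by a symmetric ample
class $\theta$ is an isomorphism $h^{g-1}(A)\to h^{g+1}(A)(1)$, so that
$M^4(A)=\theta\cdot M^3(A)$. Multiplication by $\theta$ preserves
decomposable and algebraically trivial classes. Hence the image of $M^3(A)$
in $G^3(A,m)$ is infinite-dimensional as well.

A very general complex fibre of $\cX\to S$ is isomorphic to $A$ over an
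isomorphism of fields $\CC\cong\bar K$, cf.\ \cite[Lemma 2.1]{Vi}. The two
statements therefore hold for such a fibre. They hold for $A'$ too, since
there is an isogeny $u$ from $A'$ to such a fibre and $u_*u^*=\deg u$.

Finally, for $m\geq1$ the group $H^{2p-m}_{\mathcal D}(A',\QQ(p))$ is a
quotient of $H^{2p-m-1}(A',\CC)$, and $[n]^*$ acts on it as $n^{2p-m-1}$.
So the regulator vanishes on $M^p(A')$.
\end{proof}

Theorem \ref{main} follows from Corollary \ref{residue} and Propositions
\ref{infinite} and \ref{conclusion}.

\section{The Case $g=3$}\label{three}

Now let $(g,k,m)=(3,2,2)$, so that $\dim S=6$. By Section \ref{hecke},
Theorem \ref{Ktwo} follows once we have one class $c_2(\xi)$ with a
non-zero residue. The role of the Ceresa cycle is taken over by cycles of
the kind considered by Collino.

Let $(Y,a,b)$ be a family of smooth two-pointed curves of genus $3$ with a
function $f$ such that $\dv f=n(a-b)$. Embed $Y$ in $JY$ by
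$z\mapsto z-a$. Then
$$
\eta=[n]_*(Y,f)\in\CH^3(JY,1)
$$
has a class $c_1(\eta)$ in $H^1$ of the base with values in $\VV_2$.

This class does not change when $f$ is multiplied by a unit of the base,
because the homology class of $Y$ is $\omega$. It also does not change when
$\eta$ is translated by a section. Indeed, the cohomology class of $\eta$
vanishes on the fibres for reasons of weight. So $c_1(\eta)$ is determined
by its leading term for the Leray filtration, on which translations act
trivially.

\begin{lemma}\label{collino}
Consider the $5$-dimensional irreducible components $E$ of the loci in
${\mathcal M}_{3,2}$ where $n(a-b)\sim0$, for varying $n$. Those for which
$c_1(\eta)\neq0$ at the generic point are Zariski dense in
${\mathcal M}_{3,2}$.
\end{lemma}

\begin{proof}
Let $M$ be a small \'etale chart, with level structure, of the moduli stack
of two-pointed curves of compact type, taken around a curve $Y_1\cup Y_2$.
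Here $Y_i$ is smooth of genus $i$, the components meet in a point $o$, and
$a\in Y_1$, $b\in Y_2$. Let $M_0$ be the divisor of singular curves, and
let $\cY_1$ be the divisor swept out by $Y_1$ in the universal curve.

The line bundle $O(a-b+\cY_1)$ defines a morphism $M\to\cX$, which on $M_0$
is given by $(a-o,o-b)\in JY_1\times JY_2$. Thus $M_0$ dominates the part
of $\cX$ over a component of the product locus, and both have dimension
$7$. By Lemma \ref{count}(i) and (ii) the torsion components are dense in
$M_0$, and each lies in a $5$-dimensional component $E\not\subset M_0$ of a
torsion locus. These $E$ are dense in $M$. For otherwise the closure of the
union of the sets $E-M_0$ would meet $M_0$ in a proper closed subset
containing all torsion components.

Take a divisorial valuation of $\CC(E)$ centred on $M_0$. As in
\eqref{divh} we can normalize $f$ so that $\dv f=n(a-b)+ne\,Y_1$ with
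$e>0$. Lemma \ref{recipe} gives $\partial\eta=\pm ne\,[n]_*[Y_1]$. The
homology class of the elliptic factor $Y_1$ is not a multiple of $\omega$.
So $c_0(\partial\eta)\neq0$, and $c_1(\eta)\neq0$ by (c).
\end{proof}

We next deform such a function $f$ to Prym curves with general Prym
variety. We use the notation of Section \ref{wirt} with $g=3$, so
$\dim T=9$ and $\dim B=11$.

\begin{lemma}\label{deform}
There are an irreducible $8$-dimensional variety $T_1$ over $T$, with a
prime divisor $\Delta_1$, and two sections $a,b$ of $\tilde\cC-\cY''$ over
$T_1$, with the following properties.
\begin{enumerate}
\item[(i)] The map $T_1\to S$ is dominant, and $\Delta_1$ dominates a
divisor $J\subset S$. As a set, $\Delta_1$ is the inverse image both of $J$
and of $\Delta$.
\item[(ii)] At the generic point of $\Delta_1$ the curve $(Y,a,b)$ is
generic in one of the loci $E$ of Lemma \ref{collino} with
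$c_1(\eta)\neq0$, and $p,q$ are general points of $Y$.
\item[(iii)] There is a function $f$ on $\tilde\cC_{T_1}$ with
$\dv f=n(a-b-\iota a+\iota b)$ and $f\cdot\iota^*f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the tautological sections over $B$ now $a,b$, and define
$\Psi:B\to\cX$ by the class $(1-\iota)(a-b)$. On $B_0$ this is $a-b\in JY$.
So the closure $\mathcal D$ of $\Psi(B_0)$ is a prime divisor in the
$9$-dimensional variety $\cX$.

We have $\Psi(B)\not\subset\mathcal D$. Indeed,
$\Phi(x,y)=\Psi(x,\iota y)$ on the smooth fibres, so otherwise we would
have $\Phi(B)\subset\mathcal D$ by continuity. But $\Phi(B_0)$ is dense in
$\cX$ by Lemma \ref{dominant}. Hence $B_0$ is a component of
$\Psi^{-1}(\mathcal D)$. Remove from $B$ the other components, and also the
locus where $a,b,\iota a,\iota b$ are not distinct.

The map $B_0\to{\mathcal M}_{3,2}$ that forgets $p,q$ is smooth of relative
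dimension $2$. By Lemma \ref{collino} its image meets a locus $E$ with
$c_1(\eta)\neq0$. Let $\Delta_1$ be a component of the inverse image of
$E$. It is a torsion component for $\Psi$, of dimension $7$, and it
satisfies (ii). By Lemma \ref{count}(i) it lies in an $8$-dimensional
variety $T_1\not\subset B_0$ on which $n\Psi=0$.

The map $(Y,a,b)\mapsto(JY,a-b)$ has finite fibres for $a\neq b$. So
$\Psi(\Delta_1)\subset\mathcal D$ has dimension $5$, and the closure $J$ of
its image in $S$ is a divisor. Since $\Psi(T_1)\not\subset\mathcal D$, the
subset $\Psi(T_1)$ of $\cX[n]$ has dimension $6$. Thus $T_1$ dominates $S$,
and shrinking $T_1$ gives (i).

The line bundle $O(n(a-b-\iota a+\iota b))$ is trivial locally on $T_1$,
which gives a function $f$ with the divisor in (iii). The product
$f\cdot\iota^*f$ is a unit on the base. We pass to an irreducible component
of an \'etale cover on which this unit has a square root, shrink it around
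a divisor over $\Delta_1$, and divide $f$ by the square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ktwo}]
Let $B_1$ be the space of pairs of points $(x,y)$ of $\tilde\cC-\cY''$ over
$T_1$ that avoid the divisor of $f$. It is irreducible of dimension $10$.
With $\cL$ as in \eqref{bundle} define
$$
\Phi_1=(\cL,\,f(x)f(y)):B_1\to\cX\times\Gm .
$$
The involution $\iota$ exchanges the two nodes of a Wirtinger cover, so
$f(p)f(q)=1$ on $Y=Y'$. Over $\Delta_1$ we therefore have
$$
\Phi_1=\Big(x+y-p-q,\ \frac{f(x)f(y)}{f(p)f(q)}\Big)\in JY\times\Gm .
$$
The right hand side does not depend on the normalization of $f|_Y$, and for
fixed $(Y,a,b)$ it is a rational map on $Y^4$. This map is dominant, since
$df/f$ and a basis of the holomorphic $1$-forms are four linearly
independent forms on $Y$. So the part of $B_1$ over $\Delta_1$ dominates
$\cX_J\times\Gm$, and both have dimension $9$.

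We apply Lemma \ref{count} as in Section \ref{calc}. It gives a discrete
valuation ring $R_0$ over $B_1$, lying over the divisor $J$ and with
fraction field $L_0$ finite over $K$, such that
$$
\cL^N\cong O\qquad\text{and}\qquad (f(x)f(y))^N=1
$$
for some $N$. We may assume that $n$ divides $N$. Let $h$ and $\psi$ be as
in the proof of Proposition \ref{boundary}. Then $\psi$ identifies the two
points in each of the pairs
$$
(x,\iota y),\qquad (y,\iota x),\qquad (a,b),\qquad(\iota b,\iota a).
$$

Consider the symbol $s=\{h,f\}$. For each of the first two pairs the
product of the tame symbols of $s$ at the two points is
$(f(x)f(y))^{\pm N}=1$, because $\iota^*f=1/f$. For the last two pairs the
products are equal to each other, because $h\cdot\iota^*h$ is constant on
the generic fibre. By Weil reciprocity their common value is $\pm1$. Hence
Lemma \ref{recipe} applies and gives a class $\xi\in\CH^4(\cX_{L_0},2)$.

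The function $f$ is a unit along $Y'$ and $Y''$, while $h$ has order $Ne$
along $Y'$ and order $0$ along $Y''$. Therefore
$$
\partial\xi=\pm Ne\,[N]_*(Y,f).
$$
Up to a translation this is a non-zero multiple of $[N/n]_*\eta$. The curve
$(Y,a,b)$ is generic in $E$, since its Jacobian is generic in the
$5$-dimensional variety $J$. So $c_1(\partial\xi)\neq0$, and by (c) the
class $c_2(\xi)$ is ramified along $J$. Propositions \ref{infinite} and
\ref{conclusion} finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A.\ Beauville: Prym varieties and the Schottky problem.
\emph{Invent.\ Math.} \textbf{41} (1977), 149--196.

\bibitem{Bl1} S.\ Bloch: Algebraic cycles and higher $K$-theory.
\emph{Adv.\ Math.} \textbf{61} (1986), 267--304; The moving lemma for
higher Chow groups. \emph{J.\ Algebraic Geom.} \textbf{3} (1994), 537--568.

\bibitem{Bl2} S.\ Bloch: Algebraic cycles and the Beilinson conjectures.
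\emph{Contemp.\ Math.} \textbf{58} (1986), 65--79.

\bibitem{Co} A.\ Collino: Griffiths' infinitesimal invariant and higher
$K$-theory on hyperelliptic Jacobians. \emph{J.\ Algebraic Geom.}
\textbf{6} (1997), 393--415.

\bibitem{CF} A.\ Collino, N.\ Fakhruddin: Indecomposable higher Chow cycles
on Jacobians. \emph{Math.\ Z.} \textbf{240} (2002), 111--139.

\bibitem{DM} C.\ Deninger, J.\ Murre: Motivic decomposition of abelian
schemes and the Fourier transform. \emph{J.\ Reine Angew.\ Math.}
\textbf{422} (1991), 201--219.

\bibitem{DS} R.\ Donagi, R.\ Smith: The structure of the Prym map.
\emph{Acta Math.} \textbf{146} (1981), 25--102.

\bibitem{Fa} N.\ Fakhruddin: Algebraic cycles on generic abelian varieties.
\emph{Compositio Math.} \textbf{100} (1996), 101--119.

\bibitem{FC} G.\ Faltings, C.-L.\ Chai: \emph{Degeneration of abelian
varieties.} Springer, 1990.

\bibitem{vdG} G.\ van der Geer: Rank one Eisenstein cohomology of local
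systems on the moduli space of abelian varieties. arXiv preprint, 2008.

\bibitem{Ha} R.\ Hain: Torelli groups and geometry of moduli spaces of
curves. In: \emph{Current topics in complex algebraic geometry}, MSRI
Publ.\ \textbf{28} (1995), 97--143.

\bibitem{IM} J.\ Iyer, S.\ M\"uller-Stach: Degeneration of the modified
diagonal cycle. arXiv:1401.2796.

\bibitem{Ja} U.\ Jannsen: \emph{Mixed motives and algebraic $K$-theory.}
Lecture Notes in Math.\ \textbf{1400}, Springer, 1990.

\bibitem{Jo} D.\ Johnson: An abelian quotient of the mapping class group
${\mathcal I}_g$. \emph{Math.\ Ann.} \textbf{249} (1980), 225--242.

\bibitem{KK} R.\ Keast, M.\ Kerr: Normal functions over locally symmetric
varieties. \emph{SIGMA} \textbf{14} (2018), paper 116.

\bibitem{Ko} B.\ Kostant: Lie algebra cohomology and the generalized
Borel--Weil theorem. \emph{Ann.\ of Math.} \textbf{74} (1961), 329--387.

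\bibitem{Ku} K.\ K\"unnemann: A Lefschetz decomposition for Chow motives of
abelian schemes. \emph{Invent.\ Math.} \textbf{113} (1993), 85--102.

\bibitem{Mi} S.\ Mildenhall: Cycles in a product of elliptic curves, and a
group analogous to the class group. \emph{Duke Math.\ J.} \textbf{67}
(1992), 387--406.

\bibitem{No1} M.\ Nori: Cycles on the generic abelian threefold.
\emph{Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.} \textbf{99} (1989), 191--196.

\bibitem{No2} M.\ Nori: Algebraic cycles and Hodge theoretic connectivity.
\emph{Invent.\ Math.} \textbf{111} (1993), 349--373.

\bibitem{Sa} M.\ Saito: Mixed Hodge modules. \emph{Publ.\ Res.\ Inst.\
Math.\ Sci.} \textbf{26} (1990), 221--333.

\bibitem{Vi} C.\ Vial: Algebraic cycles and fibrations. \emph{Doc.\ Math.}
\textbf{18} (2013), 1521--1553.

\end{thebibliography}

\end{document}
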